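\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\title{The Even Isomorphism Theorem for Integral Representations of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\begin{document}
\maketitle

\section{Introduction.}

Throughout, a Coxeter system $(W,S)$ has $S$ finite, and $m_{st}$ denotes the order of $st$. Its {\it diagram} has vertex set $S$ and an edge $[st]$ labeled $m_{st}$ whenever $s\ne t$ and $m_{st}<\infty$. An edge is {\it odd} or {\it even} according to its label. The system is {\it even} if it has no odd edge.

Bahls \cite{B} showed that two even diagrams for one group are isomorphic. Mihalik \cite{M} showed that, in any diagram for a group that has an even diagram, each odd edge can be removed by a twist in the sense of \cite{BMMN} followed by the exchange of a triangle for an even edge. Together these results settle the isomorphism problem for even Coxeter groups. Fioravanti \cite{F} has recently proved M\"uhlherr's twist conjecture, and so completed the solution for all Coxeter groups.

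Each of these theorems starts from an isomorphism of groups. We ask whether the category of integral representations is already enough.

\medskip

{\bf The Coxeter Group Ring Question:} If $G$ and $W$ are Coxeter groups and the rings $\Z G$ and $\Z W$ are Morita equivalent, must $G$ and $W$ be isomorphic?

\medskip

For finite groups, even an isomorphism of integral group rings does not force an isomorphism of groups \cite{H01}. It does so for finite metabelian groups \cite{Wh}, and hence for finite even Coxeter groups. For infinite groups, the arguments of \cite{M} and \cite{F} compare two generating sets inside one group, and a Morita equivalence supplies no homomorphism between $G$ and $W$.

We prove that the conclusions of Mihalik and Bahls hold under the weaker hypothesis.

\begin{theorem}\label{T1}
Let $(W,S)$ be an even Coxeter system with diagram $V$, and let $(G,S')$ be any Coxeter system with diagram $V'$. Suppose that $\Z G$ and $\Z W$ are Morita equivalent.

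(i) If $[xy]$ is an odd edge of $V'$, then a twist around $[xy]$, followed by the replacement of a triangle $[xyu]$ by an even edge, gives a diagram for $G$ with one odd edge fewer.

(ii) If $V'$ has no odd edge, then $V'$ and $V$ are isomorphic labeled graphs.

In particular, $G\cong W$.
\end{theorem}

Thus Mihalik's algorithm decides whether the group ring of a given Coxeter group is isomorphic, or Morita equivalent, to that of an even Coxeter group, and it finds the unique such even diagram. The case $G=W$ of Theorem \ref{T1} is the main theorem of \cite{M} together with the theorem of \cite{B}. Neither is used in the proof.

One cannot replace $\Z$ by $\C$ in Theorem \ref{T1}. The dihedral group of order 20 and $(\Z/2)^3$ are even Coxeter groups with eight irreducible characters each, so their complex group algebras are Morita equivalent. We do not know whether an {\it isomorphism} $\C G\cong\C W$ suffices, and we do not answer the question above when neither group is even.

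Several ideas are borrowed. Lemma \ref{local} adapts Hertweck's use of Weiss's theorem on torsion units (\cite{H06}, \cite{H08}; see also \cite{Ma}). Matching the edges with label $>2$, reducing to a statement about loops, and collapsing odd edges in a minimal counterexample all come from \cite{M}. Comparing generating sets by inclusion--exclusion on finite subgroups goes back to Radcliffe \cite{R}, and is also used in \cite{B} and \cite{M}.

\section{Preliminaries.}

\noindent{\bf (1) Spherical Sets and Slides.} We refer to \cite{Bo} for basic facts. Call an edge {\it heavy} if its label exceeds 2. For an edge $e=[xy]$ put
$$D_e=\langle x,y\rangle,\qquad Z_e=\langle (xy)^2\rangle=[D_e,D_e],$$
and let $L_e$ be the set of vertices joined to both $x$ and $y$ by edges labeled 2. The powers of $xy$ are the {\it rotations} of $D_e$. Edges $e,f$ {\it commute} if $f\subset L_e$.

The {\it odd classes} are the components of the graph formed by all vertices and the odd edges. They form a basis of the abelianization over $\mathbb F_2$. We write $\bar g$ for the image of $g$ in the abelianization, and $\overline C$ for the span of the image of a set $C$.

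A set of vertices is {\it spherical} if it generates a finite group. Every finite subgroup is conjugate into such a group. Call a system {\it tame} if each spherical set generates a direct product of groups $D_e$, for heavy edges $e$, and groups of order 2. Even systems are tame. In a tame system each torsion element $g$ is conjugate to a {\it normal form}
$$\prod_{e\in F}r_e\prod_{a\in J}a .$$
Here $F$ is a set of pairwise commuting heavy edges, $r_e\neq1$ is a rotation of $D_e$, and $J$ is a set of pairwise commuting vertices lying in every $L_e$, $e\in F$. The vertices of $F$ and $J$ generate the smallest parabolic subgroup containing this element.

A {\it slide} replaces a vertex $x\in J$ by $y$, where $[xy]$ is an odd edge and all other vertices of $F$ and $J$ lie in $L_{[xy]}$. In a tame system, Deodhar's description of conjugate standard parabolic subgroups (\cite{D}, \cite[\S3.1]{K}) gives the following: {\it conjugate normal forms have the same set $F$, and their sets $J$ differ by a sequence of slides.} We write $F=F(g)$.

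By a {\it square} we mean the square of a torsion element. In a tame system the squares are the elements with $J=\emptyset$ and all $r_e\in Z_e$. We will also use the following consequence of Schur's lemma. If a 2-dimensional representation of a spherical subgroup is nontrivial on $Z_e$, then it is irreducible on $D_e$ and the other direct factors act by signs.

In an even system $(W,S)$, killing $S-T$ retracts $W$ onto $\langle T\rangle$. A minimal non-spherical set is either a non-adjacent pair or a triangle with at least two heavy edges. For a heavy edge $e$, let $\rho_e$ be the retraction to $D_e$ followed by the standard 2-dimensional representation. It is faithful on $D_e$ and kills $Z_f$ for $f\ne e$.

\medskip

\noindent{\bf (2) Morita Equivalence and Traces.} Let $P$ be a $(\Z G,\Z W)$-bimodule such that $M\mapsto P\otimes_{\Z W}M$ is an equivalence. Then $P$ is finitely generated and projective over $\Z W$. The Hattori--Stallings trace of $g\in G$ on $P$ is a finite integral combination
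$$\eps(g)=\sum \eps_w(g)[w]$$
of conjugacy classes of $W$. The map $[g]\mapsto\eps(g)$ is an isomorphism between the free abelian groups on the conjugacy classes of $G$ and of $W$. Its inverse comes in the same way from the inverse equivalence. If the $W$-module $M$ is free of finite rank over $\Z$ or $\C$, and $\phi$ is a $W$-endomorphism of $M$, then
\begin{equation}\label{trace}
{\rm tr}(g\otimes\phi\mid P\otimes_{\Z W} M)=\sum\eps_w(g)\,{\rm tr}(w\phi\mid M).
\end{equation}

Bass \cite{Ba} proved that the Hattori--Stallings rank of a finitely generated projective module over the complex group algebra of a linear group is supported on elements of finite order. Coxeter groups are linear, and a torsion element is a complex linear combination of idempotents. Hence $\eps$ restricts to an isomorphism
$$\eps:T(G)\to T(W)$$
between the free abelian groups on the {\it torsion} classes.

A Morita equivalence also induces an isomorphism of the lattices of two-sided ideals. It takes the annihilator of $M$ to that of $P\otimes_{\Z W}M$, and corresponding quotient rings are Morita equivalent \cite[\S21]{AF}.

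\medskip

\noindent{\bf (3) Lattices for Finite Groups.} Let $K$ be a finite group and $\Z_p$ the ring of $p$-adic integers. We write $g_p$ for the $p$-part of a torsion element $g$. We use three theorems.

{\it Swan} \cite{Sw}: A finitely generated projective $\Z K$-module becomes free over $\mathbb QK$.

{\it Weiss} \cite[Theorem 2]{We}: Let $K$ be a $p$-group, $N$ a normal subgroup and $M$ a $\Z_pK$-lattice. If $M$ is free over $\Z_pN$ and $M^N$ is a permutation lattice, then $M$ is a permutation lattice.

{\it Green} \cite[(19.27)]{CR}: Let $R$ be the ring of integers of a finite extension of $\mathbb Q_p$, and let $M$ be an $RK$-lattice that is projective relative to $H\le K$. Then the character of $M$ vanishes at $y$ unless $y_p$ is conjugate into $H$.

\section{A Reduction and Outline}

From now on $G$ and $W$ are as in Theorem \ref{T1}. A {\it bypass} for an odd edge $e=[xy]$ of $V'$ is an edge path from $x$ to $y$ that does not use $e$ and does not meet $L_e$. The main theorem reduces to two statements.

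\begin{theorem}\label{T2}
No odd edge of $V'$ has a bypass.
\end{theorem}

\begin{proposition}\label{P3}
(a) If $V'$ is even, then it is isomorphic to $V$.

(b) For each odd edge $e$ of $V'$ there is a vertex $u_e\in L_e$ that lies on no heavy edge, and whose neighbors are exactly the other vertices of $e\cup L_e$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{T1}:} Part (ii) is Proposition \ref{P3}(a). For (i), let $e=[xy]$ have odd label $k$, and put $u=u_e$. Let $U$ be the union of those components of $V'-(e\cup L_e)$ that contain a neighbor of $y$. By Theorem \ref{T2}, $U$ contains no neighbor of $x$. Twist $U$ around $e$, that is, conjugate $U$ by the longest element of $D_e$. By \cite{BMMN} this gives a Coxeter generating set $S''$ in which the edges from $U$ to $y$ have become edges from $U$ to $x$.

Now neither $y$ nor $u$ has a neighbor outside $e\cup L_e$. Writing $H=\langle L_e-\{u\}\rangle$, we have
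$$G=\langle S''-\{y,u\}\rangle\ast_{\langle x\rangle\times H}\big(D_e\times\langle u\rangle\times H\big).$$
The group $D_e\times\langle u\rangle=\langle x,yu\rangle$ is dihedral, and $x\cdot yu$ has order $2k$. So replacing $y$ and $u$ by $yu$ gives a Coxeter generating set with one odd edge fewer. Repeating this and applying (ii) gives $G\cong W$. $\bullet$

\medskip

In Section 4 we match the elements of prime power order in $G$ and $W$ so that their eigenvalues agree in all representations. In Section 5 we use this to match heavy edges and spherical sets. Section 6 proves Proposition \ref{P3}, and Section 7 proves Theorem \ref{T2}.

\section{Matching Torsion Elements}

Let $A$ be the abelianization of $W$. The abelianization map and the retractions give a homomorphism
$$W\to Q=A\times\prod_{e\ {\rm heavy}}D_e .$$
Let $O$ be the group of elements of odd order in $Q$. For odd $p$, the Sylow $p$-subgroup of $Q$ is normal. A Sylow 2-subgroup is a complement to $O$, so 2-elements of $Q$ that are conjugate modulo $O$ are conjugate.

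\begin{lemma}\label{sep}
Torsion elements of $W$ that are conjugate in $Q$ are conjugate in $W$.
\end{lemma}

\pf The image of a normal form in $D_e$ is $r_e$ if $e\in F$. Otherwise it is trivial or a reflection. So the class in $Q$ determines $F$, and determines each $r_e$ up to inversion. The image in $A$ then determines $J$. $\bullet$

\medskip

For a quotient $K$ of $Q$ put $P_K=P\otimes_{\Z W}\Z K$. Let $\eps^K_y(g)$ be the sum of the $\eps_w(g)$ over the classes $[w]$ that map to the class of $y\in K$. By (\ref{trace}),
\begin{equation}\label{bitrace}
{\rm tr}(m\mapsto gmy^{-1}\mid P_K)=|C_K(y)|\,\eps^K_y(g).
\end{equation}
Swan's theorem gives $\eps^Q_y(1)=0$ for $y\ne1$. By Lemma \ref{sep}, $\eps(1)=r[1]$ for some integer $r$. So the equivalence multiplies the dimensions of complex representations by $r$. The trivial representation of $G$ lies in its image, so $r=1$. In particular $P_K$ has rank $|K|$.

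The group $G$ acts on $P\otimes_{\Z W}\Z\cong\Z$ by a sign character. After composing with an automorphism $g\mapsto\pm g$ of $\Z G$, we may assume that this character is trivial. Thus $\sum\eps_w(g)=1$ for all $g$.

From now on, a {\it representation} is a finite-dimensional complex representation $M$ of $W$, identified with the representation $P\otimes_{\Z W}M$ of $G$. The two have the same dimension, and every finite-dimensional complex representation of $G$ arises in this way.

\begin{lemma}\label{local}
Let $K$ be a quotient of $Q$, let $p$ be a prime, and let $g\in G$ have finite order.

(a) If $p$ does not divide $|K|$, then $g_p$ acts trivially on $P_K$.

(b) Suppose that $g_p=1$, or that $K$ has a normal Sylow $p$-subgroup $N$. Then there is a $p$-element $x(g_p)\in K$, depending only on $g_p$, such that $\eps^K_y(g)=0$ unless $y_p$ is conjugate to $x(g_p)$. Moreover $x(1)=1$, and $x(g_p^k)$ is conjugate to $x(g_p)^k$.
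\end{lemma}

\pf Put $h=g_p$.

(a) The trace of $h$ on the lattice $P_K$ is congruent to $|K|$ modulo $p$, so it is nonzero. By (\ref{bitrace}) it is a multiple of the rank $|K|$. Hence $h$ acts as $\pm1$. The sign is $+$ because $P_K$ maps onto the trivial $G$-module $\Z$.

(b) Consider $M=\Z_p\otimes P_K$ as a lattice for $\langle h\rangle\times K$. We claim that it is projective relative to a subgroup $\langle(h,x)\rangle$, where the order of $x$ divides that of $h$. If $h=1$, take $x=1$.

Otherwise, $M$ is free over $\Z_pN$, and $M^N\cong \Z_p\otimes P_{K/N}$, on which $h$ acts trivially by (a). By Weiss's theorem, $M$ has a basis $\Omega$ permuted by $\langle h\rangle\times N$. The group $N$ acts freely on $\Omega$, and $h$ preserves each $N$-orbit. So each element of $\Omega$ is fixed by $(h,y)$ for exactly one $y\in N$, and $(h,y)$ generates its stabilizer.

By (\ref{bitrace}), $(h,y)$ has $|C_K(y)|\eps^K_y(h)$ fixed points in $\Omega$. Summing over $y\in N$ gives $|\Omega|=|K|$. So the nonnegative integers $\eps^K_y(h)$, one for each $K$-class in $N$, have sum 1. Thus only one class occurs, say that of $x$, and all the stabilizers are conjugate to $\langle(h,x)\rangle$. Since $\langle h\rangle\times N$ is a Sylow subgroup of $\langle h\rangle\times K$, the claim follows. The same basis shows that $x(h^k)$ is conjugate to $x^k$.

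After a finite extension of scalars, $M$ is the direct sum of the eigenspaces of the $p'$-part of $g$. Each summand is projective relative to $\langle(h,x)\rangle$. By Green's theorem, its character vanishes at $(h,y)$ unless $y_p$ is conjugate to $x$. Now apply (\ref{bitrace}). $\bullet$

\begin{proposition}\label{theta}
There is a bijection $\theta$ from the classes of prime power order in $G$ (including $1$) to those in $W$, such that $\eps(g)=[\theta(g)]$ and $\theta(g^k)=\theta(g)^k$.

Call torsion elements $g\in G$ and $w\in W$ {\rm partners} if $\theta(g_p)=[w_p]$ for all $p$. Then:

(a) Every torsion element of $G$ or $W$ has a partner.

(b) Fix classes of $p$-elements of $W$ for all odd $p$. Suppose that the torsion classes of $W$ with these primary parts are distinguished by their 2-parts. Then any two partners of an element in one of these classes are conjugate.
\end{proposition}

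\pf Let $g$ have order a power of an odd prime $p$. Apply Lemma \ref{local}(b) to $Q$ at every prime. It shows that $\eps_y^Q(g)$ is supported on one class, which consists of $p$-elements.

If $g$ is a 2-element, the lemma at the odd primes shows that the support consists of 2-elements. The lemma for $Q/O$ at the prime 2 shows that the image of $\eps(g)$ in $Q/O$ is supported on one class. Since distinct classes of 2-elements remain distinct modulo $O$, the support in $Q$ is again one class.

In both cases Lemma \ref{sep} gives $\eps(g)=[\theta(g)]$ for a single class $\theta(g)$ of $W$. The map $\theta$ commutes with powers by Lemma \ref{local}(b), and it is injective because $\eps$ is.

Define the {\it profile} of a torsion element $w\in W$ to be $([w_p])_{p\ {\rm odd}}$, and that of $g\in G$ to be $(\theta(g_p))_{p\ {\rm odd}}$. Write $T(G)=\bigoplus T_o(G)$ and $T(W)=\bigoplus T_o(W)$ according to the profile $o$. By Lemmas \ref{sep} and \ref{local}(b), $\eps$ maps $T_o(G)$ into $T_o(W)$. Since $\eps$ is an isomorphism, each of these restrictions is one too.

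Let $\mu$ be the linear map on $T(W)$ that sends a class to its image among the classes of $Q/O$. Then $\mu[w]=\mu[w_2]$. By Lemma \ref{local}(a), elements of odd order in $G$ act trivially on $P_{Q/O}$, so
$$\mu\,\eps(g)=\mu[\theta(g_2)].$$
Also $\mu$ distinguishes the classes of 2-elements. Comparing the two spanning sets of $\mu(T_o(W))$, we see that the classes $\theta(g_2)$, for $g$ of profile $o$, are exactly the classes $[w_2]$, for $w$ of profile $o$. This proves (a), and it shows that $\theta$ is onto.

In (b), $\mu$ is injective on $T_o(W)$. So $\mu\eps$ is injective on $T_o(G)$, and the claim follows from the displayed formula. $\bullet$

\medskip

We record some consequences. By (\ref{trace}), an element $g$ of prime power order and $\theta(g)$ have the same eigenvalues in every representation. A representation therefore kills a torsion element if and only if it kills its partners. The squares of partners are partners, and $\theta$ and $\theta^{-1}$ preserve the property of being a square.

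Since $G$ is generated by involutions, the bijection between the one-dimensional representations of $G$ and of $W$ respects products. It identifies the abelianization of $G$ with $A$, in such a way that $\bar g=\bar w$ for partners. So $A$ has two bases: $S$, and the set $B$ of odd classes of $V'$. We speak of the $S$-support and the $B$-support of a vector.

Finally, the proof shows that for a 2-element $g$, the class $\theta(g)$ depends only on the action of $g$ on $P_{Q/O}$. Two vertices of $V'$ in the same odd class act in the same way on this module.

\section{Matching Edges and Spherical Sets}

\begin{lemma}
The system $(G,S')$ is tame.
\end{lemma}

\pf Otherwise $G$ contains a group of type $A_3$, $B_3$ or $H_3$, and so contains the alternating group of degree 4. An involution $g$ of that group dies in every representation of dimension at most 2. But $\theta(g)$ is nontrivial in $Q$, so it survives in a character or in some $\rho_e$. $\bullet$

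\begin{proposition}\label{edges}
There is a bijection $e\mapsto e'$ from the heavy edges of $V$ to those of $V'$, such that $\theta$ matches the classes of prime power order meeting $Z_{e'}$ with those meeting $Z_e$.
\end{proposition}

\pf Let $1\ne z\in Z_e$ have prime power order. Then $\theta^{-1}(z)$ is a square. Write it as a product of nontrivial elements $h_i$ of groups $Z_{f_i}$, where the $f_i$ are commuting edges of $V'$. A 2-dimensional representation is nontrivial on at most one $Z_{f_i}$. For $f\neq e$ the representation $\rho_f$ kills $z$, and hence kills every $h_i$. But $\theta(h_i)$ is a nontrivial square, so it survives in some $\rho_f$, which must be $\rho_e$. Hence there is only one $h_i$.

Now take a partner of a generator of $Z_e$, lying in a spherical subgroup. Each of its nontrivial primary parts lies in a single group $Z_{f_i}$, on which $\rho_e$ is nontrivial. So they all lie in the same group, which we call $Z_{e'}$. This defines $e'$.

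Next let $h\neq1$ have prime power order and lie in $Z_f$, for a heavy edge $f$ of $V'$. Write $\theta(h)=\prod_{e\in F}z_e$ with $1\neq z_e\in Z_e$. Let $\sigma$ be the Tits representation of $(G,S')$. Then $\sigma(h)-1$ has rank 2, and so does each $\sigma(z_e)-1$, by the first paragraph.

Restrict $\sigma$ to $\prod_{e\in F}D_e$. On an irreducible constituent where $z_e$ is nontrivial, $z_e$ has no fixed vectors. So there is exactly one such constituent, it has dimension 2, and the other elements $z_{e_1}$ act trivially on it. Thus $\sigma(\theta(h))-1$ has rank $2|F|$, and $|F|=1$. It follows that $\theta(h)$ meets some $Z_e$ and that $f=e'$. In particular our map is onto.

Suppose finally that $e'=f'$ with $e\ne f$. The cyclic group $Z_{e'}$ has at most one subgroup of each order, so $|Z_e|$ and $|Z_f|$ are coprime. A partner of a generator of $Z_{e'}$ shows that $e$ and $f$ commute. We may assume that $Z_f$ contains an element $z$ of odd prime order. Take $s\in e$, and let $g$ be a partner of $sz$ in a spherical subgroup. The odd part of $g$ is a nontrivial element of $Z_{e'}$, so the component of $g_2$ in $D_{e'}$ is a rotation. Since $\rho_e$ is irreducible on $D_{e'}$, we get $\det\rho_e(g_2)=1$. But $\det\rho_e(s)=-1$, a contradiction. $\bullet$

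\medskip

Thus $|Z_e|=|Z_{e'}|$. The labels of $e$ and $e'$ are equal if $e'$ is even, and the label of $e$ is twice that of $e'$ if $e'$ is odd. A representation kills $Z_e$ if and only if it kills $Z_{e'}$. Applying $\rho_e$, we see that for partners $g$ and $w$,
\begin{equation}\label{F}
e'\in F(g^2)\iff e\in F(w^2).
\end{equation}
In particular $e$ and $f$ commute if and only if $e'$ and $f'$ do.

\begin{lemma}\label{forest}
The following hold in $V'$.

(a) The odd edges form a forest, and every edge with both vertices in one odd class is odd.

(b) An even heavy edge is the only edge between the odd classes of its vertices.

(c) In a triangle containing an odd edge, the other two edges are labeled 2.
\end{lemma}

\pf Let $f'$ be heavy. The images under $\rho_f$ of the two vertices of $f'$ do not commute. The images of the vertices of any other edge commute, and they are equal if that edge is odd. This proves everything, except that an edge $[ab]$ labeled 2 cannot lie in one odd class. If it did, then $ab$ would act trivially on $P_{Q/O}$. This would give $\theta(ab)=1$, which is impossible. $\bullet$

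\begin{lemma}\label{collapse}
Let $f'$ be odd. Let $G_1$ be the Coxeter group obtained by collapsing $f'$ to a vertex, and let $W_1$ be obtained by changing the label of $f$ to 2. Then $\Z G_1$ and $\Z W_1$ are Morita equivalent.
\end{lemma}

\pf By Lemma \ref{forest}(c), the collapse identifies only pairs of edges labeled 2. The groups $G_1$ and $W_1$ are the quotients by the normal closures of $Z_{f'}$ and $Z_f$, and they are residually finite. So the kernels of $\Z G\to\Z G_1$ and $\Z W\to\Z W_1$ are the intersections of the annihilators of the representations that kill $Z_{f'}$ and $Z_f$, respectively. These are the same representations, so the two ideals correspond. $\bullet$

\begin{lemma}\label{slide}
Let $J$ and $J_1$ be sets of pairwise commuting vertices of $V'$ that meet the same odd classes. Then $J$ can be taken to $J_1$ by slides. If both sets lie in $L_{e'}$ for an odd edge $e'$, this can be done inside $L_{e'}$.
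\end{lemma}

\pf Let $j$ and $j_1$ be the products of the elements of $J$ and $J_1$. By Lemma \ref{forest}(a), each set meets an odd class at most once. So $j$ and $j_1$ act in the same way on $P_{Q/O}$, and $\theta(j)=\theta(j_1)$. Hence they are conjugate, and the first statement follows from \S2(1).

For the second, take $z\in Z_{e'}$ of prime order. Then $zj$ and $zj_1$ have a common partner. Any $w\in W$ of this profile has, after conjugation, an odd part in $Z_e$. The component of $w_2$ in $D_e$ is then a rotation of 2-power order. It is central, because the label of $e$ is twice an odd number. So the class of $w$ in $Q$, and hence in $W$, is determined by its profile and by $w_2$. By Proposition \ref{theta}(b), $zj$ and $zj_1$ are conjugate, and \S2(1) applies again. $\bullet$

\begin{lemma}\label{convex}
Suppose that a vertex $b$ of $V'$ is joined by edges labeled 2 to two vertices $a_1,a_2$ of one odd class. Then $b$ commutes with every vertex of the odd path from $a_1$ to $a_2$.
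\end{lemma}

\pf Slide $\{b,a_1\}$ to $\{b,a_2\}$, moving the first vertex as few times as possible. Suppose that it moves. It traces a closed walk in a tree, so two of its consecutive moves cross some edge $f'$ and cross back. At both moments the second vertex is in $L_{f'}$. By Lemma \ref{slide}, its two positions are joined by an odd path in $L_{f'}$. So both moves of the first vertex can be omitted, a contradiction. Hence $b$ stays fixed while the second vertex walks from $a_1$ to $a_2$. $\bullet$

\medskip

The next two proofs use the following observation.

\medskip

\noindent$(\ast)$ {\it Let $T=\{a,b,c\}$ be a triangle of $V$ in which $[ab]$ and at least one other edge are heavy. Let $w\in\langle T\rangle$ be an involution with $\bar w=a+b$. Then $m_{ab}=2k$ with $k\ge3$ odd, and $w$ dies in the Coxeter group obtained from $\langle T\rangle$ by changing $m_{ab}$ to $k$.}

\medskip

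\noindent Indeed $\langle T\rangle$ is infinite, so $w$ is conjugate into $\langle a,b\rangle$. There it is an odd power of $ab$ of order 2.

For $e=[st]$ and $e'=[xy]$, call $s,t\in S$ the {\it ends} of $e$, and call $\bar x,\bar y\in B$ the {\it ends} of $e'$. An odd edge has only one end.

\begin{lemma}\label{star}
The subspaces $\overline{e\cup L_e}$ and $\overline{e'\cup L_{e'}}$ of $A$ are equal; call this subspace $A_e$. There is a linear form $\lambda_e$ on $A_e$ that is 1 on the ends of $e$ and of $e'$, and 0 on $\overline{L_e}$ and $\overline{L_{e'}}$.
\end{lemma}

\pf The images in $A$ of the torsion elements $w$ with $e\in F(w^2)$ span $A_e^0=\langle s+t\rangle+\overline{L_e}$. To see that they span all of it, use $st$ and $stb$ for $b\in L_e$. The same argument applies in $G$, so (\ref{F}) gives $A^0_e=\langle \bar x+\bar y\rangle+\overline{L_{e'}}$.

Since $\det\rho_e(x)=-1$, the $S$-support of $\bar x$ contains exactly one of $s$ and $t$. Thus $\bar x\notin A_e^0$. It remains to show that $\bar x\in\overline{e\cup L_e}$, for then we can take $\lambda_e$ to be the form with kernel $A^0_e$.

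Suppose that the $S$-support of $\bar x$ contains a vertex $c\notin e\cup L_e$. The $s$-coordinate does not vanish on $A_e^0$. So there is an involution $x_1$, equal to $y$ or to $xb$ with $b\in L_{e'}$, such that $\bar x+\bar x_1\in A_e^0$ has $s$-coordinate 1. The $S$-supports of $\bar x$ and $\bar x_1$ meet $T=\{s,t,c\}$ in $\{s,c\}$ and $\{t,c\}$, in some order. These supports are spherical, so $T$ is a triangle. Since $c\notin L_e$, we may assume that $[tc]$ is heavy.

Retract $W$ to $\langle T\rangle$, halve $m_{tc}$ as in $(\ast)$, and take the Tits representation of the result. It kills one of $x$ and $x_1$, and it does not kill $Z_e$. But a representation that kills $x$ or $x_1$ kills $(xy)^2$, and hence $Z_{e'}$. This is a contradiction. $\bullet$

\begin{proposition}\label{sph}
(a) For each spherical $C'\subset S'$ there is a maximal spherical $C\subset S$ such that $\overline{C'}\subset\overline C$, and $e\subset C$ whenever $e'\subset C'$.

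(b) Each maximal spherical $C\subset S$ has a {\rm mate}, that is, a spherical $C'\subset S'$ such that $\overline{C'}=\overline C$, and $e\subset C$ if and only if $e'\subset C'$.
\end{proposition}

\pf (a) Let $E$ be the set of heavy edges $e$ with $e'\subset C'$. These edges commute with one another. Let $U$ be the set of vertices that occur in the $S$-support of some vector of $\overline{C'}$ and lie on no edge of $E$. By Lemma \ref{star}, $U\subset L_e$ for each $e\in E$. So it suffices to show that $U$ is spherical.

Otherwise, choose a minimal non-spherical $T\subset U$ and project $\overline{C'}$ to $\mathbb F_2^T$. No coordinate vanishes on the image. The image does not contain the all-ones vector, since every vector of $\overline{C'}$ comes from a torsion element of $W$. These conditions force $|T|=3$, with image the plane of vectors of even weight.

Write $T=\{a,b,c\}$ with $[ab]$ and $[bc]$ heavy. Choose $g,h$ in one Sylow 2-subgroup of $\langle C'\rangle$, projecting to $a+b$ and $b+c$. Their squares lie in $\prod_{e\in E}Z_{e'}$, so they die in every representation that factors through the retraction to $\langle T\rangle$. Hence $\theta(g)$ and $\theta(h)$ retract to involutions.

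By $(\ast)$, both $g$ and $h$ die in the Tits representation of the group obtained by halving $m_{ab}$ and $m_{bc}$. Then $gh$ dies too. But $\theta(gh)$ retracts to a torsion element with image $a+c$. This is conjugate to a nontrivial element of $\langle a,c\rangle$, so it survives, a contradiction.

(b) Let $E$ be the set of heavy edges in $C$, and let $w$ be a product of all the vertices of $C$. For $v\in A$, let $U(v)$ be the span of the $B$-support of $v$ together with the ends of the edges $e'$, $e\in E$.

If $j$ is central in $\langle C\rangle$, then $j^2=1$ and $F((wj)^2)=E$. By (\ref{F}), a partner of $wj$ in normal form involves every $e'$ with $e\in E$. Hence $U(\overline{wj})=\overline{C'}$ for some spherical $C'$ that contains all these edges.

Choose $j$ so that $\overline{C'}=U(\overline{wj})$ is maximal subject to containing $U(\bar w)$. The $S$-support of $\bar w$ is $C$. So (a) and the maximality of $C$ show that $\overline{C'}\subset\overline C$, and that $C'$ has no further heavy edges.

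Suppose that $\overline{C'}\neq\overline C$. Since $\overline{C'}$ is spanned by a subset of $B$, there is a nonzero $v\in\overline C$ whose $B$-support is disjoint from that subset. For each $e=[st]\in E$ we have $v\in A_e$, and hence $v\in\overline{L_{e'}}$. So $\lambda_e(v)=0$, and the $s$- and $t$-coordinates of $v$ agree.

If $4$ divides $m_{st}$, then these coordinates are zero. Indeed, for $b\in L_{e'}$ we have $\lambda_e(\bar b)=0$, so the involution $\theta(b)$ retracts to a rotation of $D_e$ of order at most 2, and this is an even power of $st$. It follows that $v=\bar j_1$ for a central element $j_1$ of $\langle C\rangle$. Then $U(\overline{wjj_1})$ properly contains $U(\overline{wj})$, a contradiction. $\bullet$

\section{The Proof of Proposition \ref{P3}}

Let $\mathcal C$ be the set of maximal spherical subsets of $S$. For $a$ in $S$ or in $B$, define the {\it type} $\tau(a)=\{C\in\mathcal C:a\in\overline C\}$. For a heavy edge $e$ put $\tau(e)=\{C\in\mathcal C:e\subset C\}$.

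By Proposition \ref{sph}(b), each $\overline C$ is spanned by a subset of $B$, as well as by a subset of $S$. So for $\alpha\subset\mathcal C$, the space $A_\alpha=\bigcap_{C\in\alpha}\overline C$ is spanned by the vectors of either basis whose type contains $\alpha$. By inclusion--exclusion, $S$ and $B$ have the same number of elements of each type.

\begin{lemma}\label{beta}
There is a type-preserving bijection $\beta:B\to S$ with the following properties. If $e'$ is even, then $\beta$ takes the ends of $e'$ to the ends of $e$. If $e'$ is odd, then one end $t_e$ of $e$ has type $\tau(e)$, and $\beta^{-1}(t_e)$ is not an end of any heavy edge.
\end{lemma}

\pf Let $e=[st]$ and $e'=[xy]$. The type of each end of $e$ or $e'$ contains $\tau(e)$, and $\tau(s)\cap\tau(t)=\tau(e)$. If $e'$ is even, then also $\tau(\bar x)\cap\tau(\bar y)=\tau(e)$. This is because a mate that meets both odd classes contains $e'$, by Lemma \ref{forest}(b).

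If $\alpha\supset\tau(e)$, then $A_\alpha\subset A_e$. In either basis, $\lambda_e$ is nonzero on $A_\alpha$ exactly when the type of some end contains $\alpha$. So the ends of $e$ and the ends of $e'$ have the same maximal types.

Suppose that $e'$ is even. On both sides, either the two types are incomparable, or the smaller one is $\tau(e)$. So we can match the ends of $e'$ with those of $e$, preserving types. If $e'$ is odd, there is only one maximal type. We may then choose the notation so that
$$\tau(\bar x)=\tau(s)\supset\tau(t)=\tau(e).$$
In this case we match $\bar x$ with $s$, and put $t_e=t$.

We must check that the matchings for different edges are compatible. In either basis, call an end of an edge {\it outer} if its type is not $\tau(e)$, where $e$ is that edge or the corresponding edge of $V$. A common end $a$ of two heavy edges, corresponding to $e$ and $f$, is outer for both. For if $\tau(a)=\tau(e)$, then $\tau(f)\subset\tau(e)$, so the two edges commute. Then $\lambda_e(a)$ would be both 0 and 1.

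If $a$ is an outer end of $e$ or $e'$, then no other end of that edge lies in $A_{\tau(a)}$. So $\lambda_e$ restricts on $A_{\tau(a)}$ to the $a$-coordinate. Hence outer ends of two edges coincide exactly when they have the same type $\alpha$ and $\lambda_e=\lambda_f$ on $A_\alpha$. This condition does not depend on the basis.

The matchings therefore combine into a type-preserving bijection from the ends in $B$ to the ends in $S$ other than the vertices $t_e$. Extend it to $B$ by counting types. $\bullet$

\medskip

Suppose that $V'$ is even, so that $B=S'$. By Proposition \ref{sph}, two vertices of either diagram are adjacent exactly when their types intersect. So $\beta$ preserves adjacency. It also preserves heavy edges and their labels. This proves (a).

For (b), let $e'$ be odd. The odd class $\beta^{-1}(t_e)$ is a single vertex $u$. It lies on no heavy edge and has type $\tau(e)$. The mate of any $C\in\tau(e)$ contains both $e'$ and $u$, so $u\in L_{e'}$. For a heavy edge $f'$, Proposition \ref{sph} gives
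\begin{equation}\label{uu}
f'\cup\{u\}\mbox{ is spherical}\iff\tau(f)\cap\tau(e)\ne\emptyset\iff f'\cup e'\mbox{ is spherical}.
\end{equation}

Let $b$ be a neighbor of $u$. By Proposition \ref{sph}, some mate contains $e'$, $u$ and a vertex $b_1$ of the odd class of $b$. If $b=b_1$, then $b\in e'\cup L_{e'}$. Otherwise $\{u,b\}$ slides to $\{u,b_1\}$, and $u$ cannot move. So $b$ lies on an odd edge $f'$ with $f'\cup\{u\}$ spherical, and (\ref{uu}) again gives $b\in e'\cup L_{e'}$.

Conversely, let $b\in L_{e'}-\{u\}$. Again some mate contains $e'$, $u$ and a vertex $b_1$ of the odd class of $b$. We have $b_1\notin e'$ since $\lambda_e(\bar b)=0$, so $b_1\in L_{e'}$. If $b=b_1$, then $b$ is adjacent to $u$. Otherwise Lemma \ref{slide} shows that $b$ lies on an odd edge $f'\subset L_{e'}$, and then $b$ is adjacent to $u$ by (\ref{uu}). $\bullet$

\section{The Proof of Theorem \ref{T2}}

We first construct representations of $W$ that will be incompatible with a bypass in $V'$.

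\begin{lemma}\label{test}
Let $e_1',\ldots,e_n'$ be distinct odd edges, no two of which commute. Let $\psi=(\psi_1,\ldots,\psi_n):A\to\{\pm1\}^n$ be a homomorphism such that $\psi_i$ is $-1$ on $e_i'$ and $1$ on $L_{e_i'}$. Then there is a representation $\sigma$ of dimension $n+1$ with these properties:

(a) Each $\sigma(D_{e_i'})$ is non-abelian.

(b) For every other edge $[bc]$ of $V'$, the elements $\sigma(b)$ and $\sigma(c)$ commute. They are equal if $\psi(\bar b)=\psi(\bar c)$.
\end{lemma}

\pf Write $e_i=[s_it_i]$ with $t_i=t_{e_i}$, and let its label be $2k_i$, where $k_i$ is odd. Every maximal spherical set containing $t_i$ contains $e_i$. So the neighbors of $t_i$ are $s_i$ and the vertices of $L_{e_i}$. Also the $t_i$ are distinct and pairwise non-adjacent, since no two of the $e_i$ commute. By Lemma \ref{star}, $\psi_i$ is $-1$ on $s_i$ and $t_i$, and it is $1$ on $L_{e_i}$. Let
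$$\Pi=(\langle\zeta_1\rangle\ast\cdots\ast\langle\zeta_n\rangle)\rtimes\{\pm1\}^n,$$
where $\zeta_i$ has order $k_i$, and the $i$th sign inverts $\zeta_i$ and fixes the other $\zeta_j$.

Send $t_i$ to $\zeta_i\psi(t_i)$, and send every other $a\in S$ to $\psi(a)$. The image of $t_i$ is an involution that commutes with the image of $L_{e_i}$, and $(s_it_i)^2$ maps to $\zeta_i^{-2}$. All the remaining relations hold because $V$ is even. So we have a homomorphism $W\to\Pi$. It is nontrivial on each $Z_{e_i}$ and kills every other $Z_f$. It also kills each 2-element in $\ker\psi$, since the free product has no involution.

Let $\Pi$ act on $\C^{n+1}$, with coordinates numbered $0,\ldots,n$. The $i$th sign negates coordinate $i$, and $\zeta_i$ rotates the plane of coordinates $0$ and $i$ through $2\pi/k_i$. Call the resulting representation $\sigma$.

Proposition \ref{edges} gives (a), and shows that $\sigma((bc)^2)=1$ in (b). So $\sigma(bc)=\sigma((bc)_2)$. If $\psi(\bar b)=\psi(\bar c)$, then $\theta((bc)_2)$ lies in $\ker\psi$, and hence $\sigma(bc)=1$. $\bullet$

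\medskip

Suppose that Theorem \ref{T2} fails. Among all counterexamples $(G,W)$, choose one with the fewest odd edges in $V'$. All edges below belong to $V'$, so we omit the primes. Call an odd edge {\it bad} if it has a bypass.

Let $e=[xy]$ be bad. Every bypass contains the vertices of a bypass $\gamma$ such that the loop $\gamma\cup e$ is simple and has no chords. By Lemma \ref{forest}(c), this loop has length at least 4.

\begin{lemma}\label{other}
Every odd edge $f\ne e$ is disjoint from $e$. It has the form $[a_fb_f]$, where $b_f\in L_e$ and $a_f$ lies on every bypass for $e$.
\end{lemma}

\pf Let $\gamma$ be any chordless bypass, and collapse $f$. By Lemma \ref{collapse} and minimality, the image of $\gamma$ is not a bypass. It does not use the image of $e$. So the image of some interior vertex $a$ of $\gamma$ is adjacent to the images of both $x$ and $y$. The vertex $a$ itself is not adjacent to both.

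Suppose that $f$ meets $e$, say $f=[yy_1]$. Then $a$ is adjacent to $x$ and $y_1$, but not to $y$. By Lemma \ref{forest}, $a$ is outside the odd class of $e$, and both of these edges are labeled 2. This contradicts Lemma \ref{convex}. So $f$ is disjoint from $e$. This argument shows that {\it every bad edge is an entire odd class.}

It follows that $f=[ab]$ for some $b$, and that each of $x$ and $y$ has a neighbor in $f$. Suppose that $b\notin L_e$. By Lemma \ref{forest}(c), $b$ is not adjacent to both $x$ and $y$. So, after interchanging $x$ and $y$ if necessary, $(x,y,b,a)$ is a chordless square. Then $f$ is bad, and so is an entire odd class. The edges $[xa]$ and $[yb]$ are labeled 2 by Lemma \ref{forest}. By Lemma \ref{slide}, $\{x,a\}$ slides to $\{y,b\}$. But $\{x,a\}$ admits no slide, since $a\notin L_e$ and $x\notin L_f$.

Hence $b\in L_e$. Since $a$ is the only vertex of $f$ outside $L_e$, it does not depend on $\gamma$. $\bullet$

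\begin{lemma}\label{allbad}
Every odd edge is bad.
\end{lemma}

\pf Let $f\ne e$ be odd, and let $u_f$ be given by Proposition \ref{P3}(b). Then $u_f\notin L_e$, since otherwise $e\subset L_f$ and so $a_f\in L_e$. If both neighbors of $a_f$ on $\gamma$ were in $L_f$, we could replace $a_f$ by $u_f$ and obtain a bypass for $e$ that misses $a_f$. This contradicts Lemma \ref{other}.

So one such neighbor $c$ is not in $L_f$. Follow $\gamma$ from $a_f$ through $c$ to its end, which is $x$ or $y$, and then step to $b_f$. The vertices of $\gamma$ beyond $c$ are not adjacent to $a_f$, so they are not in $L_f$. This path is a bypass for $f$. $\bullet$

\medskip

Lemma \ref{other} now applies to every ordered pair of distinct odd edges. In particular each odd edge is an entire odd class, and for each odd $f\neq e$ exactly one vertex $x_f$ of $e$ lies in $L_f$. Since $\gamma\cup e$ has no chords, $a_f$ is the neighbor of $x_f$ on $\gamma$. Three cases remain.

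\medskip

\noindent{\bf Case 1.} The edge $e$ is the only odd edge.

\medskip

Let $\psi_1$ be $-1$ on the vertices of $\gamma$ and $1$ on all other vertices. Apply Lemma \ref{test} with $n=1$. Part (b), applied along $\gamma$, gives $\sigma(x)=\sigma(y)$. This contradicts part (a).

\medskip

\noindent{\bf Case 2.} There are exactly two odd edges, $e$ and $f$.

\medskip

These edges do not commute. We may assume that $x_f=x$, so that $\gamma=(x,a_f,c_1,\ldots,c_r,y)$ with $r\ge1$. Let $\psi_1$ be $-1$ exactly on $x,y,c_1,\ldots,c_r$, and let $\psi_2$ be $-1$ exactly on $f$. Lemma \ref{test} gives a 3-dimensional representation $\sigma$ with
$$\sigma(y)=\sigma(c_r)=\cdots=\sigma(c_1).$$
Hence $\sigma(y)$ commutes with $\sigma(a_f)$. Since also $x\in L_f$ and $b_f\in L_e$, the non-abelian finite groups $\sigma(D_e)$ and $\sigma(D_f)$ commute. But $\C^3$ is the sum of irreducible $D_e$-modules of dimensions 2 and 1, so the centralizer of $\sigma(D_e)$ is abelian. This is a contradiction.

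\medskip

\noindent{\bf Case 3.} There are three distinct odd edges $e$, $f$ and $h$.

\medskip

The vertices $a_f$ and $a_h$ are distinct, so $x_f\ne x_h$. That is, $L_f$ and $L_h$ contain different vertices of $e$. The same holds with the three edges permuted. Since $b_f,b_h\in L_e$, we get $a_f\in L_h$ and $a_h\in L_f$. Therefore
$$\{x_f,a_f,b_h\}\quad\mbox{and}\quad\{x_h,b_f,a_h\}$$
are distinct sets of pairwise commuting vertices that meet the same odd classes. The first admits no slide, because $a_f\notin L_e$, $b_h\notin L_f$ and $x_f\notin L_h$. This contradicts Lemma \ref{slide}.

\medskip

This proves Theorem \ref{T2}, and with it Theorem \ref{T1}. $\bullet$

\end{document}
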